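# Calabi–Yau dimer algebras are cancellative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davison proved that the Jacobi algebra of a cancellative dimer model on a closed surface of positive genus is 3-Calabi–Yau. Bocklandt gave an infinite counterexample to the converse and asked whether a finite one exists. We prove that none does. The result holds on every closed oriented surface and over every field. It assumes no grading and no perfect matchings.

## 1. Introduction

A *dimer model* is a finite quiver $Q$ embedded in a closed connected oriented surface $\Sigma$, such that every complementary region is an open disc bounded by a directed cycle of length at least 3. This is the definition of [Bo]. The discs are the *faces*. A face is positive if its boundary runs anticlockwise, and negative otherwise. Each arrow occurs once in a positive face and once in a negative face.

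We compose paths from left to right and write $t,h$ for tail and head. For an arrow $e$ and a sign $\epsilon$, let $\bar e^{\,\epsilon}$ be the path such that $e\bar e^{\,\epsilon}$ bounds the face of sign $\epsilon$ containing $e$. The *Jacobi algebra* over a field $\Bbbk$ is
$$A=\Bbbk Q/(\bar e^{\,+}-\bar e^{\,-}: e\in Q_1).$$
It is *cancellative* if, for paths $p,q,r$, each of $pr=qr\neq0$ and $rp=rq\ne0$ implies $p=q$ in $A$.

### Previous results

Over $\mathbb C$, Mozgovoy–Reineke [MR] and Broomhead [Br] proved that $A$ is 3-Calabi–Yau under consistency conditions on the torus. Davison [D, Corollary 4.4] proved that cancellativity suffices in every positive genus. He also showed that cancellative models on the sphere are not 3-Calabi–Yau.

In positive genus, cancellativity is equivalent to *zigzag consistency*: in the universal cover, the two zigzag rays leaving an arrow never share another arrow [Bo, Theorem 6.2]. See also [IU, BS].

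For the converse, Bocklandt [Bo, §5] exhibited an infinite non-cancellative model whose Calabi–Yau complex is exact. He wrote:

> It is still an open question whether in the finite case there are CY-3 algebras that are not cancellation.

Beil [B2] proved that cancellativity is equivalent to noetherianity for *nondegenerate* models on the torus, meaning those in which every arrow lies in a perfect matching. The abstract of [B1] states that such an algebra is Calabi–Yau if and only if it is noetherian. This amounts to the nondegenerate torus case of the question. However, the Calabi–Yau property is not among the conditions of [B2, Theorem 1.1], and I do not know a written proof that it alone implies cancellation. The statement in [B1] is not used below, and it does not cover degenerate models or higher genus.

### The new result

**Theorem.** *Let $A$ be the Jacobi algebra of a finite dimer model on $\Sigma$, over any field. Suppose that*
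$$\operatorname{Ext}^0_{A^e}(A,A^e)=\operatorname{Ext}^1_{A^e}(A,A^e)=0.\tag{CY}$$
*Then $\Sigma$ has positive genus and $A$ is cancellative.*

Condition (CY) holds for every Calabi–Yau or twisted Calabi–Yau algebra of dimension at least 2. So the theorem answers Bocklandt's question in full. With the results quoted above, it gives a classification.

**Corollary.** *Over $\mathbb C$, the following are equivalent.*

1. *$A$ is 3-Calabi–Yau.*
2. *$A$ is twisted Calabi–Yau of some dimension $d\ge2$.*
3. *$\Sigma$ has positive genus and $A$ is cancellative.*
4. *$\Sigma$ has positive genus and $Q$ is zigzag consistent.*

### Method

The starting point is the key idea of [B2, Lemma 3.2 and Proposition 3.3]. Beil takes a non-cancellative pair enclosing a minimal region and reroutes the paths that enter it. This produces an arrow lying in no simple matching.

In §3 we sharpen his argument to produce an arrow $a$ for which $A1_{h(a)}/Aa$ is finite-dimensional. Under (CY), the module $1_{t(a)}A/aA$ then has projective dimension at most one. In §4 we show that its basis of paths forms a wide sheet bounded by two zigzag rays. By symmetry there is a second sheet, made of incoming paths. In §§5–7 we position the two sheets by a deck transformation, and a path of least weight between their roots gives a contradiction.

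## 2. Preliminaries

A *move* replaces a subpath $\bar e^{\,\epsilon}$ by $\bar e^{\,-\epsilon}$. The classes of paths under moves form a basis of $A$. Paths of length at most one are alone in their classes. We write $\bar e$ for the class of $\bar e^{\,\pm}$, and $1_v$ for the trivial path at $v$.

All face boundaries based at a given vertex are equal in $A$. Their sum over the vertices is a central element $\sigma$. Every null-homotopic closed path $\gamma$ at $v$ satisfies
$$\sigma^n\gamma=\sigma^m1_v\quad\text{for some }m,n\ge0;\tag{1}$$
see [D, §2]. Reversing all arrows gives a dimer model with algebra $A^{\rm op}$, so every statement has a left–right mirror image.

**Lemma 2.1.** *Assume (CY). For a left module $L$ and a right module $R$, Hochschild cohomology satisfies*
$$H^i(A,L\otimes_\Bbbk R)\cong\operatorname{Tor}^A_{3-i}(R,L).$$
*In particular, it vanishes for $i=0,1$ if $L$ or $R$ has projective dimension at most one.*

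*Proof.* We use the standard complex $0\to C_3\to C_2\to C_1\to C_0$ of finitely generated projective bimodules attached to a Jacobi algebra ([G, §5], [Bo, §5]). The sequence $C_2\to C_1\to C_0\to A\to0$ is always exact, and $\operatorname{Hom}_{A^e}(C_\bullet,A^e)\cong C_{3-\bullet}$. So the two groups in (CY) are $H_3(C)$ and $H_2(C)$.

Thus $C$ is a self-dual resolution of $A$. This gives Van den Bergh's duality $H^i(A,M)\cong H_{3-i}(A,M)$ [V]. Take $M=L\otimes R$. ∎

**Lemma 2.2.** *If (CY) holds, then $\Sigma$ is not a sphere.*

*Proof.* On the sphere, (1) shows that $A[\sigma^{-1}]$ is a matrix algebra over $\Bbbk G$, where $G$ is a cyclic group generated by $\sigma$. Let $S$ be the left module with $\Bbbk$ at every vertex and every arrow acting as 1. Central localization is flat, so $\operatorname{Ext}^i_A(S,S)=H^i(G,\Bbbk)$.

By Lemma 2.1, this group is nonzero for $i=3$ and zero for $i=5$. But $H^3(G,\Bbbk)\cong H^5(G,\Bbbk)$ for every cyclic group. ∎

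From now on $\Sigma$ has positive genus. Let $\widetilde Q$ be the lift of $Q$ to the universal cover, which is a plane. Paths and moves lift uniquely once an endpoint is lifted.

The plane has no second cohomology, so we can give the arrows of $\widetilde Q$ integer *weights* $w$ that sum to 1 around every face. Weights may be negative. The weight of a path is the sum of the weights of its arrows, and moves preserve it.

## 3. Non-cancellative models have traps

Call an arrow $a$ a *trap* if $A1_{h(a)}/Aa$ is finite-dimensional. This means that all but finitely many classes ending at $h(a)$ contain a path ending with $a$. Call $b$ a *cotrap* if $1_{t(b)}A/bA$ is finite-dimensional.

**Proposition 3.1.** *If $A$ is not cancellative, then $Q$ has a trap and a cotrap.*

*Proof.* By symmetry it suffices to find a trap. We work in $\widetilde Q$.

Call two paths with the same tail and the same head *comparable*, written $p\approx q$, if $p=\sigma^nq$ or $q=\sigma^np$ for some $n\ge0$. Note that $p=\sigma^np'$ and $p'\approx q$ imply $p\approx q$. Comparable paths of equal weight are equal in $A$. Hence a failure of cancellation gives an incomparable pair.

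*Step 1: a minimal pair.* The *area* of a pair is the number of faces lying in bounded components of the complement of its union. Choose an incomparable pair $p,q$ of least area and, subject to this, of least total length. (Pairs of least area are also used in [IU].)

Suppose one of the paths contains a simple cycle $\gamma$, and that the pair is not just $\gamma$ and a trivial path. By minimality, $\gamma$ is comparable to a trivial path, so it is a power of $\sigma$. Deleting it gives a smaller incomparable pair, which is impossible.

Suppose instead that $p,q$ are simple and share an inner vertex. Cutting there gives two comparable pairs. Then $p$ and $q$ are both multiples of one path by powers of $\sigma$, which is also impossible.

So $p\cup q$ is a simple closed curve, bounding a closed disc $D$. We may assume that $p$ is nontrivial, while $q$ may be trivial. Put $z=h(p)$. Minimality of the area gives:

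$(*)$ *Two paths in $D$ with the same tail and head are comparable if some arrow of $\partial D$ occurs in neither.*

Call an arrow of $D$ *interior* if it is not on $\partial D$. Call a path in $D$ interior if all its arrows are interior. An arrow of $\partial D$ lies in only one face of $D$. So for an interior arrow $a$, we can represent $\bar a$ by a path in $D$ that avoids any one prescribed boundary arrow.

*Step 2: if $q$ is trivial, we may assume that an interior arrow starts at $z$.* In this case every vertex of $D$ has equally many incoming and outgoing interior arrows. Some interior arrow meets $\partial D$, since otherwise $p$ bounds a face and equals $\sigma1_z$.

Suppose none meets $z$. Write $p=u_2p_0u_1$, where $p_0$ runs from the first to the last vertex of $p$ that meets an interior arrow. Then $u_1u_2$ is part of a face boundary $u_1u_2u$ in $D$, and $p_0\approx u$ by $(*)$.

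If $p_0=\sigma^nu$, then $p=\sigma^{n+1}1_z$, which is false. Hence $w(p_0)<w(u)$, and so $w(p)\le0$. Every cyclic rotation of $p$ is therefore incomparable with the trivial path, and we may move $z$ to a suitable vertex.

*Step 3: there is an interior arrow $a$ such that every interior path $s$ from a vertex of $\partial D$ to $h(a)$ lies in $Aa$.*

**Case A.** Some interior path runs from $z$ to a boundary vertex $v\neq z$.

Closed interior paths are powers of $\sigma$, by $(*)$. So among the interior paths from $z$ to $v$ there is one of least weight, say $r_*$.

Exchanging $p$ and $q$ if necessary, write $p=p_1p_2$ with $h(p_1)=v$. Then $p_2$ contains some but not all arrows of $\partial D$. By $(*)$, $p_2r_*$ is a power of $\sigma$ and $p_1\approx qr_*$. Hence $pr_*\approx qr_*$.

Let $r=r_1a$ be the shortest initial segment of $r_*$ with $pr\approx qr$, where $a$ is an arrow. It has least weight among the interior paths from $z$ to $h(a)$.

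Now let $s$ be given. If $t(s)=z$, then $s\approx r$. So $s=\sigma^nr$ lies in $Aa$.

Otherwise, again exchanging $p,q$ if necessary, take a new factorization $p=p_1p_2$ with $h(p_1)=t(s)$. Choose a boundary arrow $g$ outside $p_2$, and an arrow $g'$ of $p_2$. By $(*)$, $s\approx p_2r$. If $w(s)\ge w(p_2r)$, then $s\in Aa$.

If not, then $w(s\bar a)\le w(p_2r_1)$. Represent $\bar a$ so that it avoids $g$. Then $(*)$ gives $p_2r_1=\sigma^ns\bar a$ for some $n\geq0$. Next represent $\bar a$ so that it avoids $g'$. Then $(*)$ gives $p_1s\bar a\approx qr_1$. Hence $pr_1\approx qr_1$, contrary to the choice of $r$.

**Case B.** No such interior path exists.

Then $q$ is trivial. Otherwise no boundary arrow starts at $z$, and following the face of $D$ that contains the last arrow of $p$ would give a path as in Case A.

By Step 2, choose an interior arrow $a$ starting at $z$. The interior arrows form a finite digraph in which each vertex has equal in-degree and out-degree. Its connected components are therefore strongly connected. So $t(s)$ is reached from $z$ by an interior path, which forces $t(s)=z$.

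Now $s\approx a$, and $a$ is alone in its class. So $s=\sigma^na$.

*Step 4.* Consider a path that ends at $h(a)$ and does not lie in $Aa$. It cannot visit $\partial D$, since Step 3 would apply to its part after the last visit. So it is interior. It is also not divisible by $\sigma$, because $\sigma1_{h(a)}=\bar aa$.

By $(*)$, two such paths with the same tail are equal in $A$. Since $D$ has finitely many vertices, $a$ is a trap. ∎

**For the rest of the paper, assume that (CY) holds and that $A$ is not cancellative.** Fix a trap $a$ and a cotrap $b$. We will derive a contradiction.

## 4. The sheet of a trap

Consider the right module
$$N=1_{t(a)}A/aA.$$
It has a basis consisting of the classes that start at $t(a)$ and contain no path beginning with $a$. We call these classes *monomials*. The trivial path is the *root*, written $1$. Initial segments of monomials are monomials. Since $\sigma$ is central, $N\sigma=0$.

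### Homological consequences

**Lemma 4.1.** *The module $N$ has projective dimension at most one. Moreover:*

(a) *$N$ has no nonzero finite-dimensional submodule.*

(b) *Let $v$ be a vertex, and let $y_e\in N1_{h(e)}$ be given for the arrows $e$ starting at $v$. For each arrow $f$ ending at $v$, write $\bar f^{\pm}=e^\pm u^\pm$ with $e^\pm$ arrows, and suppose that $y_{e^+}u^+=y_{e^-}u^-$. Then there is $n\in N$ with $y_e=ne$ for all these $e$.*

*Proof.* For a finite-dimensional left module $F$, Lemma 2.1 gives
$$\operatorname{Hom}_A(F,A)=H^0(A,A\otimes F^*)=0.$$
If $y\in1_{h(a)}A$ and $ay=0$, then $Ay$ is a quotient of $A1_{h(a)}/Aa$. Since $a$ is a trap, $y=0$. Thus $aA\cong1_{h(a)}A$ is projective.

For a finite-dimensional right module $F$, Lemma 2.1 now gives $\operatorname{Ext}^i_A(F,N)=H^i(A,F^*\otimes N)=0$ for $i=0,1$. This proves (a).

The data in (b) define a module $N\oplus\Bbbk\zeta$, with $\zeta$ placed at $v$ and $\zeta e=y_e$. This extension splits, which proves (b). ∎

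**Lemma 4.2.** *If $x,x'$ are monomials, $e$ is an arrow, and $xe=x'e\ne0$ in $N$, then $x=x'$.*

*Proof.* Let $d(p,p')$ be the least number of moves joining two paths. We show that $d(p,p')\le d(pe,p'e)$ whenever $pe$ and $p'e$ represent the same monomial $\pi$. The proof is by induction on $n=d(pe,p'e)$.

Take a sequence of $n$ moves from $pe$ to $p'e$. Call a move *terminal* if it involves the last arrow. If no move is terminal, we are done.

A terminal move exchanges final segments $\bar g^{\,\pm}$, where $g$ starts at $h(\pi)$. It carries the last arrow around $h(\pi)$, from one side of $g$ to the other. It also shows that $\pi g\in N\sigma=0$. By Lemma 4.1(a), some arrow starting at $h(\pi)$ does not annihilate $\pi$, so that arrow is never crossed.

The last arrow therefore makes a closed walk in a path graph, and this walk must backtrack. So our sequence contains
$$y\bar g^{\,\epsilon}\to y\bar g^{\,-\epsilon}\to\cdots\to y'\bar g^{\,-\epsilon}\to y'\bar g^{\,\epsilon},$$
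with $m\le n-2$ moves in the middle. Repeated use of the induction hypothesis gives $d(y,y')\le m$. We can thus replace these $m+2$ moves by at most $m$, a contradiction. ∎

Define a 2-complex $X$, the *sheet* of $a$, as follows.

- Its vertices are the monomials.
- It has an edge $(x,e)$ from $x$ to $xe$ whenever $xe\neq0$.
- It has a cell $(y,f)$ whenever $y\bar f\ne0$. The *$\epsilon$-side* of this cell is the edge path $\bar f^{\,\epsilon}$ starting at $y$.

By Lemma 4.2, $X$ is locally finite. Distances in $X$ are measured in its underlying undirected graph.

Given an edge, follow the $\epsilon$-face $F$ of its arrow forwards and backwards in $X$ for as long as possible. By Lemma 4.2 there are no choices to make. The resulting *$\epsilon$-chain* has at most $|F|-1$ edges, because $N\sigma=0$.

If the chain has exactly $|F|-1$ edges, it is the $\epsilon$-side of a unique cell. Otherwise the edge lies on no $\epsilon$-side, and we call it *$\epsilon$-free*.

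**Lemma 4.3.** *Every finitely supported $\Bbbk$-valued 1-cocycle $\theta$ on $X$ is the coboundary of a finitely supported function.*

*Proof.* Identify the bimodule $N^*\otimes N$ with the linear maps $N\to N$ of finite rank. For a path $p$, define
$$\delta(p)(x)=\theta(x;p)\,xp.$$
Here $\theta(x;p)$ is the sum of $\theta$ along $p$ starting from $x$, and the expression is zero if $xp=0$.

This is a derivation of $\Bbbk Q$ with values in $N^*\otimes N$. The cocycle condition says that it descends to $A$. By Lemmas 2.1 and 4.1 it is inner. So there is a map $\psi$ of finite rank such that, on every edge,
$$\theta(x,e)\,xe=\psi(xe)-\psi(x)e.$$

Let $\eta(x)$ be the coefficient of $x$ in $\psi(x)$. The image of $\psi$ involves only finitely many monomials, so $\eta$ has finite support. Compare coefficients of $xe$, using Lemma 4.2. This gives $\theta(x,e)=\eta(xe)-\eta(x)$. ∎

### Local structure

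The arrow ends at a vertex of $Q$ are cyclically ordered, and they are alternately incoming and outgoing. Consecutive ends are joined by a corner of a face, and the signs of the corners alternate. So each end has one *$\epsilon$-neighbour* for each sign $\epsilon$. The two ends of a loop are treated separately.

For a monomial $x$, define two sets of ends at $h(x)$:
$$I_x=\{f\text{ incoming}:x\in Af\}\cup\{e\text{ outgoing}:x\in A\bar e\},$$
$$O_x=\{e\text{ outgoing}:xe\ne0\}\cup\{f\text{ incoming}:x\bar f\neq0\}.$$
Sets like $I_x$ are used in [D, §4].

The two sets are disjoint, because $N\sigma=0$. An outgoing end in $I_x$ has both neighbours in $I_x$. An incoming end in $O_x$ has both neighbours in $O_x$. At the root, $I_1=\emptyset$ and the outgoing end of $a$ is not in $O_1$.

**Lemma 4.4.** *$O_x$ is a nonempty interval. If $x\ne1$, so is $I_x$.*

*Proof.* Any two paths representing $x$ are joined by moves. Each terminal move carries the last arrow across an end belonging to $I_x$. So $I_x$ is an interval.

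The set $O_x$ is nonempty by Lemma 4.1(a). Let $O$ be one of its components. For outgoing ends $e$, put $y_e=xe$ if $e\in O$, and $y_e=0$ otherwise. The hypothesis of Lemma 4.1(b) holds: if $f\in O_x$, its two neighbours lie in the same component, and if $f\notin O_x$, both sides vanish.

So $y_e=ne$ for some $n\in N$. By Lemma 4.2, an outgoing end in $O$ forces the coefficient of $x$ in $n$ to be 1. An outgoing end in another component would force it to be 0. Hence $O=O_x$. ∎

Let $x\ne1$. The interval $I_x$ begins and ends with incoming ends, and $O_x$ begins and ends with outgoing ends. So for each sign $\epsilon$ there is a unique $f_x^\epsilon\in I_x$ whose $\epsilon$-neighbour is outside $I_x$. Likewise there is a unique $e_x^\epsilon\in O_x$ whose $\epsilon$-neighbour is outside $O_x$.

Between $f_x^\epsilon$ and $e_x^\epsilon$ lies an even number of ends belonging to neither set. We call these the *$\epsilon$-gap*. The two gaps, together with $I_x$ and $O_x$, contain all the ends. We also write $f_x^\epsilon$ and $e_x^\epsilon$ for the corresponding edges of $X$.

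Every edge entering $x$, other than $f_x^\epsilon$, is the last edge of an $\epsilon$-side. Every edge leaving $x$, other than $e_x^\epsilon$, is the first edge of an $\epsilon$-side. An $\epsilon$-side containing $f_x^\epsilon$ cannot stop at $x$, so it continues with $e_x^\epsilon$. In the same way, an $\epsilon$-side containing $e_x^\epsilon$ arrives along $f_x^\epsilon$. Hence:

$(**)$ *Either $f_x^\epsilon$ and $e_x^\epsilon$ are both $\epsilon$-free, or they are consecutive on the $\epsilon$-side of one cell and the $\epsilon$-gap is empty.*

At the root there are no entering edges. The edge $e_1^\epsilon$ is defined in the same way, and it is the unique $\epsilon$-free edge there.

It follows that, for fixed $\epsilon$, the $\epsilon$-free edges form vertex-disjoint directed paths. One is an infinite ray $B^\epsilon$ starting at the root. Any other is a bi-infinite line or a cycle. Put $B=B^+\cup B^-$.

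**Lemma 4.5.** *Every $\epsilon$-free edge lies on $B^\epsilon$. Consequently, if $x\notin B$, every end at $h(x)$ belongs to $I_x\cup O_x$.*

*Proof.* Suppose that $S$ is another line or cycle of $\epsilon$-free edges. Summation along $S$ is a functional on finitely supported 1-cochains. By Lemma 4.3 it vanishes on cocycles, so it factors through the coboundary map to finitely supported 2-cochains.

We therefore get a function $c$ on cells such that, for every edge $E$,
$$c^{-\epsilon}(E)-c^{\epsilon}(E)=\begin{cases}1&E\in S,\\0&E\notin S.\end{cases}$$
Here $c^\pm(E)$ is the value of $c$ on the cell having $E$ on its $\pm$-side, or 0 if there is no such cell. For $E\notin S$, call $c^+(E)=c^-(E)$ the *value* of $E$.

Consecutive edges entering a vertex share a cell, as do consecutive edges leaving it. Together with $(**)$, this shows that all edges at a vertex outside $S$ have the same value. At the root this value is 0.

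Follow a directed path from the root until it first meets $S$, say at $x$. Its last edge is not in $S$ and has value 0. But $f_x^\epsilon\in S$ has $c^\epsilon=0$ and $c^{-\epsilon}=1$. So every other edge entering $x$ has value 1, a contradiction.

The second assertion follows from $(**)$. ∎

### The boundary rays

Fix $\epsilon$, and follow a zigzag backwards from $a_0=a$. That is, define arrows $a_i$ and nontrivial paths $u_i,\tau_i$, for $i\geq1$, by requiring that
$$a_{2i-1}a_{2i-2}\tau_i\ \text{ bounds a face of sign }-\epsilon,\qquad a_{2i}a_{2i-1}u_i\ \text{ bounds a face of sign }\epsilon.\tag{2}$$
Put $U_i=u_1\cdots u_i$ and $T_i=\tau_1\cdots\tau_i$. These are the usual paths along the two sides of a zigzag [Br, Bo]. The relation for $a_{2i-1}$ reads $u_ia_{2i}=a_{2i-2}\tau_i$. Hence
$$U_ia_{2i}=aT_i\quad\text{in }A.\tag{3}$$

The rule $a_{2i}\mapsto a_{2i+2}$ is given by a permutation of the finite set $Q_1$. So $a_{2m}=a$ for some $m\ge1$. Put $P_\epsilon=U_m$. This is a closed path at $t(a)$, and $U_{mn}=P_\epsilon^n$.

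**Lemma 4.6.** *For every $i\ge0$, $U_i$ is a monomial and the incoming end of $a_{2i+1}$ is not in $I_{U_i}$. The ray $B^\epsilon$ spells the word $P_\epsilon P_\epsilon P_\epsilon\cdots$.*

*Proof.* We use induction on $i$. The case $i=0$ is clear.

Let $i\ge1$, and suppose that $U_i=0$ in $N$. At the vertex $t(a_{2i-1})$, put $y_{a_{2i-1}}=U_{i-1}$, and put all other $y_e=0$. Only two terms in the hypothesis of Lemma 4.1(b) could be nonzero. One is $U_{i-1}u_i=0$. The other is a right multiple of $U_{i-1}a_{2i-2}$, because faces have length at least 3, and it vanishes by (3). So $U_{i-1}\in Na_{2i-1}$, contrary to the induction hypothesis.

Thus $x=U_i$ is a monomial. By (3), the outgoing end of $a_{2i}$ is not in $O_x$. It is not in $I_x$ either. Indeed, $U_{i-1}u_i=ya_{2i-1}u_i$ would give $U_{i-1}=ya_{2i-1}$, by Lemma 4.2.

The $\epsilon$-neighbour of this end is the last arrow of $u_i$, which is in $I_x$. So $a_{2i}$ is the first end of the $\epsilon$-gap. The gap has even size, so it also contains the next end, which is $a_{2i+1}$. This completes the induction.

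The edge path $u_i$ from $U_{i-1}$ to $U_i$ is therefore a whole $\epsilon$-chain. It has $|F|-2$ edges, where $F$ is its face. So its edges are $\epsilon$-free, and $B^\epsilon$ spells $u_1u_2\cdots$. ∎

**Lemma 4.7.** *$X$ has vertices arbitrarily far from $B$.*

*Proof.* Suppose that every vertex is within distance $R$ of $B$. Let $Y$ be the set of vertices within distance $R$ of $B^+$.

Suppose first that only finitely many vertices of $B^-$ are within $2R+1$ of $B^+$. Then $Y$ and its complement are both infinite, and only finitely many edges join them. The coboundary of the indicator function of $Y$ contradicts Lemma 4.3.

Hence there are pairs $(n,n')$, with both entries tending to infinity, such that $P_+^n$ and $P_-^{n'}$ are joined by walks of bounded length. Each walk spells a word in the arrows and their formal inverses. Choose two such pairs $(n,n')$ and $(l,l')$ with the same word, and with $n<l$ and $n'<l'$.

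By (3), left multiplication by $P_+^{l-n}$ is an endomorphism of $N$. It sends each monomial to a monomial or to zero, and it sends the start of the first walk to the start of the second. It therefore sends each vertex of the first walk to the corresponding vertex of the second. This is immediate for a forward step, and follows from Lemma 4.2 for a backward step.

Thus $P_+^{l-n}P_-^{n'}=P_-^{l'}$. By Lemma 4.2,
$$P_+^{l-n}=P_-^{l'-n'}.$$
The left side ends with the arrow preceding $a$ in its positive face. This is the arrow $a_1$ for the sign $\epsilon=-$. By Lemma 4.6, no path representing the right side ends with that arrow. This is a contradiction. ∎

## 5. Paths of least weight

We now extend the action of paths to a partially defined motion on the vertices of $X$. Let $x$ be a monomial, and let $e$ be an arrow starting at $h(x)$.

- If $xe\ne0$, then $e$ *lifts from $x$ to $xe$, at cost 0*.
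- If $x=y\bar e$, then $e$ *lifts from $x$ to $y$, at cost 1*. The monomial $y$ is unique by Lemma 4.2.
- Otherwise $e$ is *blocked* at $x$.

By Lemma 4.5, blocking occurs only at vertices of $B$. The arrow $a$ is blocked at the root.

We lift paths arrow by arrow and add the costs. Each arrow moves a bounded distance in $X$. If $p$ lifts from $x$ to $x'$ at cost $c$, then
$$xp=\sigma^cx'\quad\text{in }A.\tag{4}$$

**Lemma 5.1.**

(a) *If a face boundary lifts from $x$, then it returns to $x$ and has cost 1.*

(b) *Suppose $\bar e^{\,\epsilon}$ lifts from $x$ to $x'$. Then either $\bar e^{\,-\epsilon}$ lifts from $x$ to $x'$ at the same cost, or the cost is 1 and $x'\in B$.*

*Proof.* Let $ufu'u''$ bound a face. Suppose that $ufu'$ lifts from $x$, and that $f$ is its first arrow of cost 1. Then $xu=yu'u''u$ for some monomial $y$, so $x=yu'u''$ by Lemma 4.2. The lift continues from $y$ along $u'$ at no cost. It therefore has total cost 1, and its endpoint $x'=yu'$ satisfies $x=x'u''$.

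A face boundary cannot lift at cost 0, because $N\sigma=0$. Taking $u''$ trivial proves (a).

In (b), the case of cost 0 is clear. Otherwise the cost is 1 and $x=x'e$. If the edge $(x',e)$ is $(-\epsilon)$-free, then $x'\in B$ by Lemma 4.5.

If it is not, it lies on the side $\bar g^{\,-\epsilon}=s'es$ of some cell $(y_0,g)$, with $x'=y_0s'$. Then $\bar e^{\,-\epsilon}=sgs'$. This path lifts from $x$ to $y_0\bar g$, then to $y_0$, and then to $x'$, at total cost 1. ∎

**Lemma 5.2.** *Every closed path $\gamma$ in $\widetilde Q$ has $w(\gamma)\ge0$.*

*Proof.* By (1), a finite sequence of moves joins a path $\sigma^n\gamma$ to a path $\sigma^m$, where each $\sigma$ is represented by a face boundary. Then $w(\gamma)=m-n$.

By Lemma 4.7 and the strong connectivity of $Q$, there are monomials arbitrarily far from $B$ whose head is the base vertex of $\gamma$ in $Q$. From a sufficiently distant one, all paths in our sequence lift without meeting $B$. By Lemma 5.1, they all have the same cost. That cost is at least $n$ for the first path, and exactly $m$ for the last. ∎

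Consequently, the weights of paths between two given vertices of $\widetilde Q$ are bounded below.

The cotrap $b$ has a mirror-image sheet $X'$, built from the left module $A1_{h(b)}/Ab$. Its monomials are classes ending at $h(b)$, and paths lift to it backwards. Its two boundary rays spell $\cdots P'_\epsilon P'_\epsilon$, for closed paths $P'_\pm$ at $h(b)$.

Choose lifts of $a$ and $b$ to $\widetilde Q$, and put $j=t(a)$ and $k=h(b)$. Regard monomials of $X$ as classes of paths in $\widetilde Q$ starting at $j$, and monomials of $X'$ as classes ending at $k$. Let $\Delta$ and $\Delta'$ be the sets of vertices of $\widetilde Q$ visited by the boundary rays of $X$ and of $X'$, respectively.

- A *bridge* is a path from $j$ to $k$ that lifts forwards from the root of $X$ and also lifts backwards from the root of $X'$.
- A *corner path* is a path $\beta\beta'$ from $j$ to $k$, where $\beta$ is an initial segment of a boundary ray of $X$, and $\beta'$ is a final segment of a boundary ray of $X'$.

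**Proposition 5.3.** *Suppose that $k\notin\Delta$ and that a bridge exists. Then there is a corner path of strictly smaller weight than every bridge.*

*Proof.* Let $\mu$ be the least weight of a bridge. Suppose that no corner path has weight less than $\mu$.

We claim that the set of bridges of weight $\mu$ is closed under moves. Let $p_1\bar e^{\,\epsilon}p_2$ be such a bridge, and suppose that $p_1\bar e^{\,-\epsilon}p_2$ does not lift forwards. By Lemma 5.1(b), the lift of $p_1\bar e^{\,\epsilon}$ has positive cost and ends on $B$. Represent its endpoint by an initial segment $\beta$ of a boundary ray. Then $\beta p_2$ lifts forwards, and $w(\beta p_2)<\mu$ by (4).

So $\beta p_2$ does not lift backwards, although $p_2$ does. We can therefore write $\beta=\beta_1\beta_2$, where $\beta_2p_2$ lifts backwards to a vertex on a boundary ray of $X'$. Let $\beta'$ be the corresponding final segment of that ray. By the mirror image of (4), $w(\beta')\le w(\beta_2p_2)$. Thus $\beta_1\beta'$ is a corner path of weight less than $\mu$, a contradiction.

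Hence the moved path lifts forwards. By symmetry it also lifts backwards, which proves the claim.

No bridge begins with $a$ or ends with $b$. By the claim, the class $x$ of a bridge of weight $\mu$ lies in neither $aA$ nor $Ab$. So $x$ is a monomial of $N$, and the incoming end of $b$ is not in $I_x$.

Since $k\notin\Delta$, we have $x\notin B$. Lemma 4.5 now gives $y:=x\bar b\neq0$ in $N$. But $yb=x\sigma=0$. So $yA$ is a nonzero quotient of $1_{t(b)}A/bA$, which is finite-dimensional. This contradicts Lemma 4.1(a). ∎

It remains to choose the lifts of $a$ and $b$ so that Proposition 5.3 fails.

Give $\Sigma$ a flat or hyperbolic metric, and let $\rho$ bound the diameters of the faces of $\widetilde Q$. Call a vertex of $\widetilde Q$ *covered* if it is the head of a monomial of $X$. We use the following facts and their mirror images.

**(G1)** *$\Delta$ lies within bounded distance of a union $\Gamma$ of two geodesic rays from $j$.* This follows from the periodicity in Lemma 4.6. A ray degenerates to the point $j$ if the corresponding $P_\epsilon$ is null-homotopic.

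**(G2)** *There are covered vertices arbitrarily far from $\Gamma$.* By Lemma 4.7 and path lifting, there are arbitrarily large balls in which all vertices are covered. A fixed neighbourhood of two rays does not contain arbitrarily large balls.

**(G3)** *Two vertices joined by a curve are joined by a directed path within distance $\rho$ of the curve.* The boundaries of the closed faces meeting the curve form a strongly connected subquiver.

**(G4)** *A path that avoids $\Delta$ lifts from any monomial whose head is its starting vertex.* This holds because blocking occurs only on $B$.

## 6. Genus at least two

In the hyperbolic plane, the closed convex hull of $\Gamma$ lies within bounded distance of $\Gamma$. By (G2), there is a covered vertex $v$ as far from this hull as we wish. Take the shortest segment from the hull to $v$, and let $H$ be the closed half-plane beyond its perpendicular at $v$. If $v$ is far enough away, then $H$ is at distance greater than $\rho$ from $\Delta$. Let $\alpha$ be a path from $j$ to $v$ representing a monomial of $X$.

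In the same way, choose a half-plane $H'$ at distance greater than $\rho$ from $\Delta'$. Choose also a path $\alpha'$, from a vertex $v'\in H'$ to $k$, representing a monomial of $X'$.

For a cocompact Fuchsian group, the pairs of attracting and repelling fixed points are dense among pairs of points at infinity [Bea, §5.3]. So some deck transformation has its attracting point in the open arc at infinity of $H$, and its repelling point in that of $H'$.

The set $\Delta'\cup\alpha'$ does not accumulate at the repelling point, and $\Delta\cup\alpha$ does not accumulate at the attracting point. A high power $g$ of the transformation therefore satisfies
$$g(\Delta'\cup\alpha')\subset H,\qquad \Delta\cup\alpha\subset gH'.$$

Replace the lift of $b$ by its translate under $g$. Both $v$ and $gv'$ lie in the convex set $H\cap gH'$. By (G3), there is a path $\nu$ from $v$ to $gv'$ within distance $\rho$ of this set.

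The path $\nu\,(g\alpha')$ avoids $\Delta$, and the path $\alpha\nu$ avoids $g\Delta'$. By (G4), $\alpha\,\nu\,(g\alpha')$ is a bridge.

On the other hand, $\Delta\cap g\Delta'=\emptyset$. So $gk\notin\Delta$, and there are no corner paths. This contradicts Proposition 5.3.

## 7. The torus

On the torus the boundary rays may have to cross, so we must compare weights. Identify the deck group with $H_1(\Sigma,\mathbb Z)=\mathbb Z^2$, acting by translations. Write $[p]$ for the homology class of a closed path $p$ in $Q$.

**Lemma 7.1.** *The weight $w$ can be chosen invariant under translations.*

*Proof.* Let $F_\pm$ be the numbers of positive and negative faces of $Q$. The weight of a closed path in $\widetilde Q$ is the sum of its winding numbers about the positive faces, minus the same sum for the negative faces.

Take closed paths $\gamma_1,\dots,\gamma_4$ at one vertex of $Q$, with classes $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. The paths $\gamma_1^n\gamma_2^n\gamma_3^n\gamma_4^n$ and $\gamma_2^n\gamma_1^n\gamma_4^n\gamma_3^n$ are closed in $\widetilde Q$. Their weights are $\pm n^2(F_+-F_-)+O(n)$, with opposite signs. By Lemma 5.2, $F_+=F_-$.

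So the 2-cochain on $\Sigma$ that takes the value $\pm1$ on faces of sign $\pm$ is an integral coboundary. This gives the required weight on $Q$. ∎

Fix such a weight. The next lemma uses the trap once more.

**Lemma 7.2.** *Let $P$ be one of $P_\pm,P'_\pm$, and suppose $[P]\neq0$. Then there are an integer $M\ge1$ and a closed path $V$, passing through every vertex of $Q$, such that*
$$[V]=M[P],\qquad w(V)=M\,w(P)-1.$$

*Proof.* By symmetry we may take $P=P_\epsilon=U_m$, in the notation of (2). Put $T=T_m$. By (3), $[T]=[P]$ and $w(T)=w(P)$.

The powers of $T$ have different homology classes, so they are distinct in $A$. They all end at $h(a)$. Since $a$ is a trap, some $T^n$ is represented by a closed path $Y$ ending with $a$.

Consider the closed curve that crosses $a_0,a_1,\dots,a_{2m-1}$ in turn, cutting off the corners between them. It is freely homotopic to $P$, so its intersection number with $Y$ is zero. It crosses the even-indexed arrows with one sign and the odd-indexed arrows with the other. Since $Y$ contains $a_0$, it also contains $a_{2l-1}$ for some $1\le l\le m$.

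Now regard paths as integral 1-chains. Add the first $l$ faces of sign $-\epsilon$ in (2), and subtract the first $l-1$ faces of sign $\epsilon$. This gives a null-homologous cycle of weight 1:
$$\Theta=a_0+a_{2l-1}+\sum_{i\le l}\tau_i-\sum_{i<l}u_i.$$
The cycle $Z=2Y+T-\Theta$ has nonnegative coefficients. (The factor 2 allows for $a_0=a_{2l-1}$.) Its class is $(2n+1)[P]$, and its weight is $(2n+1)w(P)-1$.

Let $E$ be the sum of all arrows of $Q$. It is the sum of the boundaries of the positive faces, so it is null-homologous and has weight $F_+$. The cycle $(F_++1)Z+E$ has a positive coefficient on every arrow, so it has an Euler tour $V$. Take $M=(F_++1)(2n+1)$. ∎

**Lemma 7.3.** *Every vertex sufficiently far from $\Gamma$ is covered.*

*Proof.* Remove a large closed neighbourhood of $\Gamma$ from the plane. By (G1), (G3) and (G4), in each remaining component either all vertices are covered or none is. By (G2), some component $\Omega_1$ is covered.

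A second component $\Omega_2$ exists only if $[P_+]$ and $[P_-]$ are nonzero and point in different directions. In that case put $d=[P_+]$, and take $V,M$ for $P_+$ from Lemma 7.2.

Choose vertices $v_i\in\Omega_i$ with $v_i+\mathbb R_{\ge0}d\subset\Omega_i$. Choose $v_1$ far enough inside $\Omega_1$ that the path $VVV\cdots$ starting at $v_1$ avoids $\Delta$. Here $V$ is rotated to start at the appropriate vertex. By (G4) and (4), there are monomials $x_n$ with head $v_1+nMd$ and
$$w(x_n)\le nM\,w(P_+)-n+O(1).$$

Fix a path from $v_1$ to $v_2$, and try to lift its translate by $nMd$, starting from $x_n$. If the lift is blocked, we reach a monomial $\beta\in B$ with $w(\beta)\le w(x_n)+O(1)$. Its head is within bounded distance of $v_1+nMd$.

For large $n$ this forces $\beta\in B^+$, and hence $w(\beta)=nM\,w(P_+)+O(1)$. That contradicts the bound above. So the path lifts, and the vertex $v_2+nMd\in\Omega_2$ is covered. ∎

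We can now finish the proof. Choose a nonzero $u\in\mathbb Z^2$ that is not parallel to any of the nonzero classes among $[P_\pm],[P'_\pm]$. Translate the lift of $b$ by $nu$, where $n$ is large. Its head $k+nu$ is not in $\Delta$.

*Corner paths.* Up to pieces of bounded length, a corner path has the form $P_\epsilon^{\,s}(P'_{\epsilon'})^{s'}$, where $s,s'\ge0$ and
$$s[P_\epsilon]+s'[P'_{\epsilon'}]=nu+O(1).$$
For large $n$, the choice of $u$ forces the two classes to be linearly independent. It also forces $u=\lambda[P_\epsilon]+\lambda'[P'_{\epsilon'}]$ with positive rational $\lambda,\lambda'$. Call a pair $(\epsilon,\epsilon')$ with these properties *relevant*. A corner path of this type has weight $n\kappa_{\epsilon\epsilon'}+O(1)$, where
$$\kappa_{\epsilon\epsilon'}=\lambda\,w(P_\epsilon)+\lambda'\,w(P'_{\epsilon'}).$$

*A lighter closed path.* For each relevant pair, concatenate suitable powers of the two paths given by Lemma 7.2. This gives a closed path $C$, based at the image of $j$, with $[C]=Ku$ and $w(C)<K\kappa_{\epsilon\epsilon'}$ for some $K\ge1$.

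Among these finitely many paths, take the one with least $w(C)/K$, and replace $u$ by $Ku$. Then
$$[C]=u,\qquad w(C)<\kappa_{\epsilon\epsilon'}\ \text{ for every relevant pair}.$$
If no pair is relevant, let $C$ be any closed path of class $u$ based at the image of $j$.

*A bridge.* By Lemma 7.3 and its mirror image, we can fix $n_0$ so large that the following hold for the original lifts of $a$ and $b$.

- Some path $\alpha$ from $j$ to $j+n_0u$ represents a monomial of $X$, and the path $CCC\cdots$ starting at $j+n_0u$ avoids $\Delta$.
- Some path $\alpha'$ from $j-n_0u$ to $k$ represents a monomial of $X'$, and the path $\cdots CCC$ ending at $j-n_0u$ avoids $\Delta'$.

For large $n$, the translate $\alpha'+nu$ avoids $\Delta$, and $\alpha$ avoids $\Delta'+nu$. By (G4), the path
$$\alpha\;C^{\,n-2n_0}\;(\alpha'+nu)$$
is a bridge from $j$ to $k+nu$. Its weight is $n\,w(C)+O(1)$. For large $n$, this is less than the weight of every corner path, which contradicts Proposition 5.3.

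So (CY) implies cancellativity in every positive genus. Together with Lemma 2.2, this proves the Theorem. ∎

*Proof of the Corollary.* The implication $1\Rightarrow2$ is immediate, and $2\Rightarrow3$ is the Theorem. The implication $3\Rightarrow1$ is [D, Corollary 4.4], and $3\Leftrightarrow4$ is [Bo, Theorem 6.2]. ∎
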